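# Sharp limits on the momentum dependence of pseudo-spin dimers in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the internal state of two coherently coupled lattice bosons can depend on their center-of-mass momentum. For symmetric parameters, in any dimension and at any drive strength, the pseudo-spin of the extremal dimer is confined between two explicit directions. The supremum of the change of any internal-state probability across the Brillouin zone is exactly $(1-\sqrt Z)/\sqrt{2(1+Z)}$, where $Z$ is the smallest on-site probability of an undriven reference dimer. In one dimension we obtain the pseudo-spin in closed form and prove that it varies monotonically. A chain with equal hoppings supports at most three dimers, and we locate exactly the one that can survive inside the continuum without symmetry protection. With unequal hoppings the usual count of three fails, and the maximum at the zone edge is five.

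## I. Introduction

Ultracold atoms in optical lattices realize Hubbard models with tunable parameters [1] and give access to their few-body spectra. On a lattice the relative motion of two particles depends on their total momentum, and the finite bandwidth allows even a repulsion to bind them [2–4].

Menotti, Minganti and Recati [5] showed that a coherent coupling between two internal levels then makes the composition of a dimer depend on its momentum. They described the effect with an approximate three-level Hamiltonian and derived implicit Lippmann-Schwinger equations for the symmetric chain. They also searched numerically, within the approximate model, for the parameters that enhance it. Li, Schneble and Wei [6] later constructed the two-particle eigenstates of the chain for general parameters. They reported three doublon branches, and a bound state in the continuum protected by symmetry. Rabi-coupled pairs have also been solved in free space [7,8]. These works provide equations to be solved for each choice of parameters. To our knowledge, none bounds the size of the momentum dependence or the number of dimers.

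In this work we address both questions. Our main result is a two-sided inequality for the exact pseudo-spin, which gives the optimal size of the effect in every dimension. Renormalizing a two-level Hamiltonian by a spectral weight is a familiar weak-drive approximation, for instance for polarons [9]. Here the bare and renormalized Hamiltonians give rigorous bounds at every drive strength.

Section II states the results. Section III proves those for equal hoppings, and Sect. IV treats unequal hoppings. Section V extends the bounds to distinguishable particles.

## II. Model and Results

We consider two bosons on the $D$-dimensional hypercubic lattice with the Hamiltonian of Ref. [5],

$$
\begin{aligned}
\hat H={}&-\sum_{\langle i,j\rangle}\big(J_a\hat a_i^\dagger\hat a_j+J_b\hat b_i^\dagger\hat b_j\big)+\Omega\sum_i\big(\hat a_i^\dagger\hat b_i+\hat b_i^\dagger\hat a_i\big)\\
&+\sum_i\Big[\tfrac{U_a}{2}\hat n_i^a(\hat n_i^a-1)+\tfrac{U_b}{2}\hat n_i^b(\hat n_i^b-1)+U_{ab}\hat n_i^a\hat n_i^b\Big],
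\end{aligned}\tag{1}
$$

where $\Omega>0$. In terms of the symmetric internal states $|aa\rangle,|ab\rangle,|bb\rangle$, the eigenstates of the drive are

$$
|\pm\rangle=\tfrac12\big(|aa\rangle\pm\sqrt2|ab\rangle+|bb\rangle\big),\qquad |0\rangle=\tfrac1{\sqrt2}\big(|aa\rangle-|bb\rangle\big),
$$

with energies $2\sigma\Omega$, $\sigma=+,0,-$. In this basis the on-site interaction is

$$
\mathcal U=\begin{pmatrix}\bar U&v&u\\ v&U_0&v\\ u&v&\bar U\end{pmatrix},\qquad
\begin{aligned}U_0&=\tfrac12(U_a+U_b),&\bar U&=\tfrac12(U_0+U_{ab}),\\ u&=\tfrac12(U_0-U_{ab}),& v&=\tfrac1{2\sqrt2}(U_a-U_b).\end{aligned}\tag{2}
$$

For $J_a=J_b=J>0$, the kinetic energy at total momentum $K$ and relative momentum $q$ is $T_K=-4J\sum_i\cos(K_i/2)\cos q_i$. The antisymmetric internal state is then free.

In the *symmetric case*, $J_a=J_b$ and $U_a=U_b$, the state $|0\rangle$ also decouples. Let $|\delta\rangle$ be the state with zero separation, and let the Pauli matrices act on $|\pm\rangle$. The remaining, bright sector is governed by

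$$
H_K=H_K^*+2\Omega\sigma_z+u\,\sigma_x|\delta\rangle\langle\delta|,\qquad H^*_K=T_K+\bar U|\delta\rangle\langle\delta|.\tag{3}
$$

In Results 1–3 we take $\bar U>0$ and $u>0$. Reversing $u$ only reverses $\sigma_x$. The case $\bar U<0$ follows from $H\to-H$, and the results then concern the lowest dimer.

We assume that $H_K^*$ has a bound state above its continuum at every $K$. This holds for all $\bar U>0$ if $D\le2$, and for $\bar U>4DJ$ in any dimension. Let $E_K^*$ be the energy of this reference dimer, $Z_K$ its probability of zero separation, and $Z=\min_KZ_K$. For $D=1$, with $\beta=4J\cos(K/2)$, one has [4]

$$
E^*_K=\sqrt{\bar U^2+\beta^2},\qquad Z_K=\frac{\bar U}{E_K^*},\qquad Z=\frac{\bar U}{\sqrt{\bar U^2+16J^2}}.
$$

The *upper dimer* is the highest eigenstate of $H_K$. Tracing out its relative motion gives the internal state $\rho_K=(1+\mathbf S\cdot\boldsymbol\sigma)/2$. The bare populations are $\mathcal P_{ab}=(1-S_x)/2$ and $\mathcal P_{aa}=\mathcal P_{bb}=(1+S_x)/4$. We define

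$$
y=2\Omega/u,\qquad \theta(z)=\arctan(y/z).
$$

**Result 1 (confinement of the pseudo-spin).** In the symmetric case the upper dimer exists and is nondegenerate for all $D$, $K$, $\Omega$ and $u$. It has $S_y=0$ and

$$
\cos\theta(Z_K)\le S_x\le\cos\theta(1),\qquad \sin\theta(1)\le S_z\le\sin\theta(Z_K).\tag{4}
$$

At fixed $K$, $J$, $\bar U$ and $y$, the bounds containing $Z_K$ are approached as $\Omega\to0$, and the other two as $\Omega\to\infty$.

**Result 2 (optimal size of the effect).** Fix $J$ and $\bar U$ in the symmetric case. Taking the supremum over $\Omega$, $u$, $K$, $K'$ and all internal projectors $\Pi$,

$$
\boxed{\;\sup\big|\mathrm{Tr}\,\Pi(\rho_K-\rho_{K'})\big|=\frac{1-\sqrt Z}{\sqrt{2(1+Z)}}\;}\tag{5}
$$

For the visibility $\mathcal V_{ab}=\max_K\mathcal P_{ab}-\min_K\mathcal P_{ab}$ used in Ref. [5],

$$
\sup_{\Omega,u}\mathcal V_{ab}=\frac{1-Z^{2/3}}{2\sqrt{1+Z^{2/3}+Z^{4/3}}},\tag{6}
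$$

and $\mathcal V_{aa}=\mathcal V_{bb}=\mathcal V_{ab}/2$. The suprema are approached as $u\to0$, with $y^2=Z$ in Eq. (5) and $y^2=Z^{2/3}+Z^{4/3}$ in Eq. (6).

The empirical rule $U_a-U_{ab}\sim4\Omega$, found in Ref. [5] at fixed $U_a$, corresponds to $y\sim1$. For weak interactions the optimal drive is much smaller than this rule suggests, and the limits (5) and (6) tend to $1/\sqrt2$ and $1/2$.

**Result 3 (closed form).** In the symmetric case with $D=1$, set $h=\sqrt{u^2+4\Omega^2L^2}$ and $\Lambda=\bar U+h$. As $L$ increases from 1, the upper dimer is traced out by

$$
\begin{gathered}
16J^2\cos^2(K/2)=(L^2-1)(\Lambda^2-4\Omega^2),\qquad E=L\Lambda,\\
\frac{u}{S_x}=h+\frac{4\Omega^2(L^2-1)(\bar U+2h)}{\bar U^2+u^2+2\bar Uh}.
\end{gathered}\tag{7}
$$

As $|K|$ goes from $0$ to $\pi$, $S_x$ strictly increases and $S_z$ strictly decreases.

**Result 4 (equal hoppings).** Let $D=1$, $J_a=J_b$ and $|K|<\pi$. For arbitrary interactions there are at most three normalizable eigenstates, including those embedded in a continuum.

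Suppose also that $uv\ne0$ and $U_{ab}>0$, and define

$$
U_c=U_0-\frac{v^2}{u},\qquad E_c=\frac{U_{ab}^2-U_c^2}{4\Omega}-\Omega .
$$

An embedded dimer exists at momentum $K$ if and only if

$$
0<U_c<E_c,\qquad |E_c-2\Omega|\le\sqrt{E_c^2-U_c^2}=4J\cos(K/2).\tag{8}
$$

It is unique and has energy $E_c$. For $U_{ab}<0$ the same holds after reversing all interactions and energies. For $U_{ab}=0$ there is none.

**Result 5 (unequal hoppings).** Let $D=1$ and $J_a\ne J_b$, and define

$$
\mathcal E=2\sqrt{\Omega^2+(J_a-J_b)^2},\qquad \Gamma(E)=2\Omega^2\sum_{\alpha=a,b}\frac{U_\alpha}{E(U_\alpha-E)} .
$$

At $K=\pi$ there are at most five isolated dimers, for interactions of any sign. If $U_a,U_b>2\Omega+\mathcal E$ and $U_{ab}\ge0$, there are exactly five in the nonempty window

$$
\Gamma(\mathcal E)<U_{ab}<\Gamma(2\Omega),\tag{9}
$$

and exactly four outside it. These dimers persist for $K$ near $\pi$.

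### A. Pseudo-spin dynamics

The derivation of Result 1 also identifies the exact effective field. In any dimension, the spinor of the upper dimer at zero separation points along

$$
(u,\,0,\,2\Omega L_K),\qquad 1\le L_K\le 1/Z_K.\tag{10}
$$

The motion of the pair thus enhances the drive relative to the interaction anisotropy. For $D=1$, $L_K$ is the parameter of Eq. (7).

A superposition of the two bright dimers precesses at their energy difference $\omega_K$. We show below that, for $D=1$, $\omega_K$ exceeds $4\Omega$ and strictly increases with $|K|$ wherever both dimers lie above the continua. In that range the chirp predicted in Ref. [5] for Bloch oscillations is monotonic between zone center and zone edge.

## III. Lippmann-Schwinger formalism

### A. Bound states

We expand around the reference dimer rather than around free atoms. Fix $K$ and put $\xi=E_K^*-H_K^*\ge0$. The spectral measure $\mu$ of $\xi$ in the state $|\delta\rangle$ is a probability measure with an atom of weight $Z_K$ at zero. For $A>0$ define

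$$
m_j(A)=\int\frac{d\mu}{(A+\xi)^j},\qquad g(A)=m_1(A),\qquad |f_A\rangle=\frac{(A+\xi)^{-1}|\delta\rangle}{\sqrt{g(A)}},
$$

and $N_A=\|f_A\|^2=m_2/m_1$.

The last term of $H_K$ in Eq. (3) has finite rank, so the spectrum above $E_K^*+2\Omega$ consists of eigenvalues. Write $E=E_K^*+2\Omega+A$ and $B=A+4\Omega$. The Schrödinger equation becomes

$$
(A+\xi)|\psi_+\rangle=u\,\psi_-(0)|\delta\rangle,\qquad (B+\xi)|\psi_-\rangle=u\,\psi_+(0)|\delta\rangle .
$$

It has a nonzero solution exactly when

$$
u^2g(A)\,g(B)=1.\tag{11}
$$

The left side decreases strictly from $\infty$ to $0$, since $g(A)\ge Z_K/A$. There is therefore exactly one root, and its eigenvector is $(\psi_+,\psi_-)=(f_A,f_B)$.

The resolvent identity and Eq. (11) give

$$
\langle f_A|f_B\rangle=\frac{g(A)-g(B)}{4\Omega\sqrt{g(A)g(B)}}=\frac{g(A)-g(B)}{2y}.
$$

This overlap is real, so $S_y=0$ and

$$
S_x=\frac{g(A)-g(B)}{y\,(N_A+N_B)},\qquad S_z=\frac{N_A-N_B}{N_A+N_B}.\tag{12}
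$$

#### $K$-dependent polarization

*Lower bound on $S_z$.* Let $\ell=(1/g)'=m_2/m_1^2$. The Cauchy-Schwarz inequality gives

$$
\ell\ge1,\qquad \ell'=2(m_2^2-m_1m_3)/m_1^3\le0 .
$$

Moreover $\ell(0^+)=1/Z_K$, because $A^jm_j\to Z_K$ as $A\to0$.

By Eq. (11) we may write $ug(A)=e^{\eta}$ and $ug(B)=e^{-\eta}$. Let $L_K$ be the mean of $\ell$ over $[A,B]$. Then $1\le L_K\le1/Z_K$ and

$$
2u\sinh\eta=\frac1{g(B)}-\frac1{g(A)}=4\Omega L_K.\tag{13}
$$

The on-site spinor is proportional to $(e^{\eta/2},e^{-\eta/2})$, which proves Eq. (10). Since $N=g\ell$ and $\ell$ is nonincreasing, $N_A/N_B\ge e^{2\eta}$. Equation (13) gives $\sinh\eta\ge y$, and so

$$
S_z\ge\tanh\eta\ge\sin\theta(1).\tag{14}
$$

*Lower bound on $S_x$.* We compare the rank-one operators $Q_A=|f_A\rangle\langle f_A|$ and $Q_B$ in trace norm. On the span of $f_A$ and $f_B$, their difference has trace $N_A-N_B$ and determinant $\langle f_A|f_B\rangle^2-N_AN_B\le0$. Hence

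$$
\|Q_A-Q_B\|_1=\sqrt{(N_A+N_B)^2-4\langle f_A|f_B\rangle^2}=(N_A+N_B)\sqrt{1-S_x^2}.\tag{15}
$$

Now regard $f_s$ as a curve in $s>0$. Its derivative is

$$
\partial_sf_s=-\Big[\frac1{s+\xi}-\frac{N_s}{2}\Big]f_s .
$$

Both $(s+\xi)^{-1}$ and $N_s$ lie in $(0,1/s]$, so the operator in brackets has norm at most $1/s-N_s/2$. It follows that

$$
\|\partial_sQ_s\|_1\le2\|f_s\|\,\|\partial_sf_s\|\le N_s\Big(\frac2s-N_s\Big)\le\frac1{s^2}.
$$

We integrate from $A$ to $B$, and then keep only the atom of $\mu$ in $g(A)-g(B)$:

$$
\|Q_A-Q_B\|_1\le\frac1A-\frac1B\le\frac{g(A)-g(B)}{Z_K}.\tag{16}
$$

Equations (12), (15) and (16) give $\sqrt{1-S_x^2}\le yS_x/Z_K$. This is equivalent to

$$
S_x\ge\cos\theta(Z_K).\tag{17}
$$

The other two inequalities in Eq. (4) follow from Eqs. (14), (17) and $S_x^2+S_z^2\le1$.

*Sharpness.* Let $u,\Omega\to0$ at fixed $y$. The isolated level $E_K^*$ is twofold degenerate and is split at first order by $2\Omega\sigma_z+Z_Ku\sigma_x$. The upper dimer therefore converges [10] to the reference dimer times a pure spin state at angle $\theta(Z_K)$ from the $x$ axis.

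If instead $u,\Omega\to\infty$, the operator $H_K/u$ converges in norm to $y\sigma_z+\sigma_x|\delta\rangle\langle\delta|$. Its highest eigenvalue is simple and isolated, with spin angle $\theta(1)$. This completes the proof of Result 1.

*Optimal visibility.* By Eq. (4), all vectors $\mathbf S(K)$ lie in a single rectangle. Its opposite corners are the unit vectors at angles $\theta(1)$ and $\theta(Z)$. With $\Theta=\theta(Z)-\theta(1)$,

$$
\max_\Pi\big|\mathrm{Tr}\,\Pi(\rho_K-\rho_{K'})\big|=\tfrac12|\mathbf S(K)-\mathbf S(K')|\le\sin\frac\Theta2 .
$$

Furthermore,

$$
\tan\Theta=\frac{1-Z}{y+Z/y}\le\frac{1-Z}{2\sqrt Z},
$$

with equality at $y^2=Z$. Thus $\cos\Theta\ge2\sqrt Z/(1+Z)$, which is the upper bound in Eq. (5).

The width of the same rectangle gives

$$
2\mathcal V_{ab}\le\frac1{\sqrt{1+y^2}}-\frac Z{\sqrt{Z^2+y^2}}.
$$

The right side is maximal when $Z^2+y^2=Z^{2/3}(1+y^2)$, that is, at $y^2=Z^{2/3}+Z^{4/3}$. Substitution gives the upper bound in Eq. (6).

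Both corners of the rectangle can be reached together. At $K=(\pi,\dots,\pi)$ we have $T_K=0$ and $Z_K=1$, so the spin is at angle $\theta(1)$ for every $u$. At a momentum with $Z_K=Z$, it tends to the angle $\theta(Z)$ as $u\to0$. This proves Result 2.

#### Closed form on the chain

For $D=1$ and $|x|>\beta$, the free on-site Green's function is $1/\kappa(x)$, where $\kappa(x)=\mathrm{sgn}(x)\sqrt{x^2-\beta^2}$. Set $x_\sigma=E-2\sigma\Omega$ and $\kappa_\sigma=\kappa(x_\sigma)$. Then

$$
1/g(A)=\kappa_+-\bar U,\qquad 1/g(B)=\kappa_--\bar U,\qquad \ell=x/\kappa .
$$

With $L=L_K$, Eq. (13) gives $ue^{\pm\eta}=h\pm2\Omega L$, so

$$
\kappa_\pm=\bar U+ue^{\mp\eta}=\Lambda\mp2\Omega L .
$$

The identity $\kappa_-^2-\kappa_+^2=8\Omega E$ yields $E=L\Lambda$. Next, $\beta^2=x_+^2-\kappa_+^2$ yields the first relation in Eq. (7). Its right side increases strictly from zero for $L\ge1$. It therefore determines $L$, which strictly decreases with $|K|$.

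Put $w=2\Omega(L-1/L)$. Then $x_\pm/\kappa_\pm=L(1\pm w/\kappa_\pm)$, and

$$
N_A=\frac Lu e^{\eta}\Big(1+\frac w{\kappa_+}\Big),\qquad N_B=\frac Lu e^{-\eta}\Big(1-\frac w{\kappa_-}\Big),\qquad\langle f_A|f_B\rangle=\frac Lu .
$$

Using $\kappa_+\kappa_-=\bar U^2+u^2+2\bar Uh$, we obtain the formula for $S_x$ in Eq. (7).

The ratio $(\bar U+2h)/(\bar U^2+u^2+2\bar Uh)$ increases with $h$, so $S_x$ strictly decreases with $L$. As $L$ grows, $\eta$ and $w$ increase, $\kappa_+$ decreases, and

$$
\frac w{\kappa_-}=\frac{1-L^{-2}}{1+(\bar U+h)/(2\Omega L)}
$$

increases. Hence $N_A/N_B$, and with it $S_z$, strictly increases with $L$. This proves Result 3.

For the precession frequency, note that any bright dimer above the continua satisfies $(\kappa_+-\bar U)(\kappa_--\bar U)=u^2$. Both factors are positive for the upper dimer, so $x_\pm>E_K^*$. Both are negative for the lower one, so $0<x_\pm<E_K^*$. In particular $\omega_K>4\Omega$.

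The component $\sigma$ of either dimer is proportional to $(x_\sigma-T_K)^{-1}|\delta\rangle$ and has mean kinetic energy $\beta^2/x_\sigma$. If $p_\sigma$ is its weight, the Hellmann-Feynman theorem gives

$$
\partial_\beta E=\beta\sum_\sigma p_\sigma/x_\sigma .
$$

This slope is below $\beta/E_K^*$ for the upper dimer and above it for the lower one. Thus $\omega_K$ strictly decreases with $\beta$, as claimed.

### B. Bound and scattering states hybridization

We now allow arbitrary interactions, with $D=1$, $J_a=J_b$ and $\beta>0$. Call a channel open if $|x_\sigma|\le\beta$, and set $\kappa_\sigma=0$ there.

Away from zero separation, each component obeys

$$
-\tfrac\beta2\big[\psi_\sigma(r+1)+\psi_\sigma(r-1)\big]=x_\sigma\psi_\sigma(r).
$$

A normalizable solution vanishes identically in an open channel. In a closed channel it equals $\chi_\sigma[(\kappa_\sigma-x_\sigma)/\beta]^{|r|}$. The equation at $r=0$ then shows that normalizable eigenstates correspond one to one to solutions of

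$$
M(E)\chi=0,\qquad M(E)=\mathrm{diag}(\kappa_+,\kappa_0,\kappa_-)-\mathcal U,\tag{18}
$$

with $\chi_\sigma=0$ in every open channel.

We count them by inertia, in the spirit of the Birman-Schwinger principle [11]. Let $n(E)$ be the number of positive eigenvalues of $M(E)$. The matrix $M$ is nondecreasing in $E$, and its closed-channel diagonal entries are strictly increasing.

Suppose there are $m$ independent eigenstates at $E_0$. For $E>E_0$, the matrix $M(E)$ is positive definite on the span of their spinors and the positive eigenvectors of $M(E_0)$. Hence $n(E)\ge n(E_0)+m$. Since $0\le n\le3$, there are at most three eigenstates in total.

Now let $uv\ne0$. No basis vector is an eigenvector of $\mathcal U$, so $\chi$ has at least two nonzero components. An embedded state therefore has exactly one open channel.

- **Channel $0$ open.** Its row in Eq. (18) forces $\chi\propto(1,0,-1)$. The other rows give $\kappa_+=\kappa_-$, which contradicts $\kappa_+<0<\kappa_-$.
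- **Channel $+$ open.** Its row forces $\chi\propto(0,u,-v)$. The other rows give $\kappa_0=U_c$ and $\kappa_-=U_{ab}$, and both must be positive. Then $\beta^2=E^2-U_c^2=(E+2\Omega)^2-U_{ab}^2$, which gives $E=E_c$ and Eq. (8). Conversely, Eq. (8) and $U_{ab}>0$ make this $\chi$ a solution.
- **Channel $-$ open.** This is the previous case with all interactions and energies reversed, and it requires $U_{ab}<0$.

Result 4 follows.

For example, $(U_a,U_b,U_{ab},J)=(6,3,9,6)\,\Omega$ gives $U_c=5\Omega$ and an embedded dimer with $E=13\Omega$ at $K=\pm2\pi/3$. Such dimers exist on an open set of parameters, because the momentum supplies the necessary tuning. The two closed channels cancel each other's decay, as in the Friedrich-Wintgen mechanism [12]. Embedded pairs at isolated momenta also occur in the anyon-Hubbard model [13], where a hopping amplitude vanishes instead.

## IV. Asymmetric case

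For $J_a\ne J_b$ the antisymmetric internal state no longer decouples. Take $D=1$ and $K=\pi$, with atomic momenta $\pi/2\pm q$, and put $\gamma=2(J_a-J_b)$. Denote the symmetric and antisymmetric $ab$ components by $t$ and $s$. With an on-site source $X$, the free equations are

$$
\begin{aligned}
E\psi_a-\sqrt2\Omega\psi_t&=X_a,\qquad E\psi_b-\sqrt2\Omega\psi_t=X_b,\qquad E\psi_s=\gamma\sin q\,\psi_t,\\
E\psi_t-\sqrt2\Omega(\psi_a+\psi_b)-\gamma\sin q\,\psi_s&=X_t .
\end{aligned}
$$

The essential spectrum is $[-\mathcal E,-2\Omega]\cup\{0\}\cup[2\Omega,\mathcal E]$. For $E$ outside it, elimination gives

$$
(E^2-4\Omega^2-\gamma^2\sin^2q)\,\psi_t=EX_t+\sqrt2\Omega(X_a+X_b).
$$

Let $\chi$ be the average of $\psi$ over $q$, which is its on-site value. The average of $(E^2-4\Omega^2-\gamma^2\sin^2q)^{-1}$ is $\epsilon/R$, where

$$
R=\sqrt{(E^2-4\Omega^2)(E^2-\mathcal E^2)},\qquad \epsilon=\mathrm{sgn}(E^2-4\Omega^2).
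$$

Averaging the equations expresses $X$ in terms of $\chi$. Setting $X=(U_a\chi_a,U_{ab}\chi_t,U_b\chi_b)$, we find that isolated dimers correspond exactly to null vectors of

$$
\widetilde M(E)=\begin{pmatrix}E-U_a&-\sqrt2\Omega&0\\-\sqrt2\Omega&F(E)-U_{ab}&-\sqrt2\Omega\\0&-\sqrt2\Omega&E-U_b\end{pmatrix},\qquad F(E)=\frac{4\Omega^2+\epsilon R}{E}.\tag{19}
$$

The function $F$ increases in every gap. To see this, put $z=E^2$, $p=4\Omega^2$ and $p'=\mathcal E^2$, so that

$$
F'=\frac1z\Big(\frac{|z^2-pp'|}{R}-p\Big).
$$

For $z>p'$ we have $z^2-pp'>z(z-p)>pR$. For $z<p$ we have $pp'-z^2>p(p'-z)>pR$. Thus $F'>0$.

The number of dimers in a gap is therefore the increase across it of the number $\tilde n(E)$ of positive eigenvalues of $\widetilde M$. Write $[\,\cdot\,]$ for 1 if a condition holds and 0 otherwise. Taking the Schur complement gives

$$
\tilde n(E)=\sum_{\alpha=a,b}[U_\alpha<E]+[\Phi(E)>0],\qquad \Phi=F-U_{ab}-\sum_{\alpha=a,b}\frac{2\Omega^2}{E-U_\alpha}.
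$$

Isolated eigenvalues survive small perturbations [10]. For the upper bound we may therefore assume that no $U_\alpha$ equals zero or a band edge, and that $\Phi\neq0$ at the edges.

At the four edges $R=0$, so $\Phi=\Gamma(E)-U_{ab}$. Since $\mathcal E>2\Omega$, we have $F(0^\mp)=\pm\infty$, and hence $\tilde n(0^-)-\tilde n(0^+)=1$. Also $\tilde n(-\infty)=0$ and $\tilde n(+\infty)=3$. Summing over the four gaps gives the number of dimers,

$$
\mathcal N=4+\big\{\tilde n(-\mathcal E)-\tilde n(-2\Omega)\big\}+\big\{\tilde n(2\Omega)-\tilde n(\mathcal E)\big\}.\tag{20}
$$

Each brace is at most 1. If both were 1, no $|U_\alpha|$ could lie in $[2\Omega,\mathcal E]$, and we would have

$$
\Gamma(2\Omega)>U_{ab}>\Gamma(\mathcal E),\qquad\Gamma(-\mathcal E)>U_{ab}>\Gamma(-2\Omega).
$$

The function

$$
\frac{E}{4\Omega^2}\big(\Gamma(E)-\Gamma(-E)\big)=\sum_\alpha\frac{U_\alpha^2}{U_\alpha^2-E^2}
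$$

would then be positive at $2\Omega$ and negative at $\mathcal E$. This is impossible, since it has no pole between these points and is increasing there. Hence $\mathcal N\le5$.

Now let $U_a,U_b>2\Omega+\mathcal E$ and $U_{ab}\ge0$. For $E<0$ we have $\Gamma(E)<0$, so the first brace vanishes. The inequality $\mathcal E(U_\alpha-\mathcal E)>2\Omega(U_\alpha-2\Omega)$ gives $0<\Gamma(\mathcal E)<\Gamma(2\Omega)$. Taking limits from inside the gaps,

$$
\mathcal N=4+[U_{ab}<\Gamma(2\Omega)]-[U_{ab}\le\Gamma(\mathcal E)],
$$

which is the count stated in Result 5. The Hamiltonian is norm continuous in $K$, so these dimers persist near $K=\pi$. This completes the proof.

For example, take $J_a=3$, $J_b=1$, $\Omega=3/2$ and $U_a=U_b=20$. Then there are five dimers for $12/5<U_{ab}<60/17$.

An arbitrarily small hopping asymmetry thus invalidates the count of three expected in Refs. [5,6]. In particular, the three-level model of Ref. [5] cannot be exact at the zone edge when $J_a\ne J_b$. Additional dimers between continua are also known in the sawtooth lattice [14].

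## V. Distinguishable particles

Let one atom have two coupled levels $a,b$ with a common hopping $J$. Let the other have a single level $c$ with hopping $J_c>0$. The Hamiltonian again has the form (3), with

$$
2\Omega\to\Omega,\qquad \bar U=\tfrac12(U_{ac}+U_{bc}),\qquad u=\tfrac12(U_{ac}-U_{bc}).
$$

The proof of Result 1 used only that $H_K^*$ is bounded, and that its highest eigenvalue is simple, isolated and has weight on $|\delta\rangle$. Equation (4) therefore holds for any $J_c$. It also holds with longer-range hopping or added state-independent interactions, provided these conditions are kept.

The right side of Eq. (5) remains an upper bound, and Eq. (6) now bounds the visibility of the population of $a$. Both are optimal for nearest-neighbor hopping with $J_c=J$. Result 3 holds with $4J\cos(K/2)$ replaced by $2|J+J_ce^{iK}|$.

## VI. Conclusions and perspectives

We have found the exact limit on the momentum dependence of the extremal pseudo-spin dimer in the symmetric model. In every dimension it is fixed by one property of an undriven pair, its on-site probability. For the chain we have also obtained the pseudo-spin in closed form, classified the embedded dimers for equal hoppings and generic interactions, and shown that unequal hoppings allow five dimers.

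Two questions remain open. We do not know the optimal visibility when $J_a=J_b$ but $U_a\ne U_b$. For $J_a\ne J_b$, we have proved that five is the maximum number of dimers only at $K=\pi$.

For experiments, Ref. [5] identified a large difference between intra- and inter-species interactions as the main obstacle. Result 2 shows that, in the symmetric case, a small difference suffices to approach the optimum, provided the drive is reduced in proportion. For a chain with $\bar U=J$, Eq. (6) allows a change of almost 25 percentage points in $\mathcal P_{ab}$. The cost is time, since the level splittings are then of order $u$ and preparation and transport must be slow on that scale.

## References

[1] D. Jaksch and P. Zoller, Ann. Phys. **315**, 52 (2005).

[2] D. C. Mattis, Rev. Mod. Phys. **58**, 361 (1986).

[3] K. Winkler *et al.*, Nature **441**, 853 (2006).

[4] M. Valiente and D. Petrosyan, *Two-particle states in the Hubbard model*, arXiv:0805.1812.

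[5] C. Menotti, F. Minganti and A. Recati, *Momentum-dependent pseudo-spin dimers of coherently coupled bosons in optical lattices*, arXiv:1511.08637.

[6] Y. Li, D. Schneble and T.-C. Wei, *Two-particle states in one-dimensional coupled Bose-Hubbard models*, arXiv:2201.05536.

[7] O. Bleu, B. C. Mulkerin, C. R. Cabrera, J. Levinsen and M. M. Parish, *Scattering resonances and pairing in a Rabi-coupled Fermi gas*, arXiv:2503.10976.

[8] A. Tononi and P. Massignan, *Confinement-induced resonances in Rabi-coupled bosonic mixtures*, arXiv:2512.01837.

[9] B. C. Mulkerin, J. Levinsen and M. M. Parish, *Rabi oscillations and magnetization of a mobile spin-1/2 impurity in a Fermi sea*, arXiv:2308.06659.

[10] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[11] S. Albeverio, S. N. Lakaev and J. I. Abdullaev, *Estimates on the number of eigenvalues of two-particle discrete Schrödinger operators*, arXiv:math-ph/0501036.

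[12] H. Friedrich and D. Wintgen, Phys. Rev. A **32**, 3231 (1985).

[13] I. Tesfaye *et al.*, *Few-body bound states in the anyon-Hubbard model*, arXiv:2609.09125.

[14] M. Iskin and A. Keleş, *Dimers, trimers, tetramers, and other multimers in a multiband Bose-Hubbard model*, arXiv:2208.01429.
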